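\documentclass[twocolumn,amsmath,amssymb,aps,secnumarabic,nofootinbib]{revtex4-1}
\usepackage{mathptmx,amsthm}
\renewcommand{\thesection}{\arabic{section}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Simplicial volume and planes of zero curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov conjectured that a closed manifold with non-positive sectional
curvature and negative Ricci curvature has positive simplicial volume.
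We prove this in all dimensions when every plane of zero curvature is
tangent to a flat. In dimensions at most six, that hypothesis is only
needed on a set of positive measure. The conjecture without an extra
hypothesis is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Two large families of closed, non-positively curved manifolds $M$ are
known to have positive simplicial volume $\|M\|$: those of negative
curvature \cite{Gromov}, and the locally symmetric spaces of non-compact
type \cite{LS,Bucher}. The proofs are quite different. In the first family
no plane has zero curvature, while in the second there may be many such
planes, and they are controlled by Lie theory. A conjecture attributed to
Gromov (see \cite{CW1}) proposes a common explanation: $\|M\|>0$ should
follow from $K\le 0$ and $\Ric<0$.

Connell and Wang proved the conjecture in dimension 3, and in dimension
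$n$ when the $(\lfloor n/4\rfloor+1)$-Ricci curvature is negative at some
point \cite{CW1,CW2}. Kim and Wan \cite{KW}, building on Connell, Ruan and
Wang \cite{CRW}, proved it in dimension 4; see also \cite{KLW}. It is open
in every higher dimension.

The two classical families share one more property: every plane of zero
curvature is tangent to a flat. We will show that this property is enough,
with no restriction on the dimension, or on the size or number of the
flats. We do not know how to remove it.

\subsection{Two products}

The space $\mathbb{H}^2\times\mathbb{H}^2$ contains a totally geodesic
copy of $\R\times\mathbb{H}^2$. Let $Z$ be a tangent space to this
submanifold, and let $W\subset Z$ be tangent to its Euclidean factor.
Every plane spanned by a vector in $W$ and a vector in $Z$ has zero
curvature, and
$$\dim W+\dim Z=1+3=4$$
equals the dimension of the ambient space. If $\R\times\mathbb{H}^2$ is
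itself the ambient space, then the same sum exceeds the dimension.
Compact quotients have positive simplicial volume in the first case, and
not in the second. This dimension count is the invariant that we will use.

\subsection{The excess}

Throughout, $M$ is a closed, connected, smooth Riemannian manifold of
dimension $n\ge2$ with $K\le0$, and $X$ is its universal cover. After
passing to a double cover, we take $M$ to be oriented. A \emph{flat} is a
complete, totally geodesic Euclidean subspace of $X$. Let
$$R_wz=-R(z,w)w,\qquad k(w,z)=\ip{R_wz,z},$$
so that $R_w$ is positive semidefinite and $k(w,z)=k(z,w)$. For a subspace
$W\subseteq T_yM$, let
$$Z(W)=\bigcap_{w\in W}\ker R_w,\qquad e(W)=\dim W+\dim Z(W)-n.$$
We call $e(W)$ the \emph{excess} of $W$. The excess $e(y)$ of the point
$y$ is the maximum of $e(W)$ over all $W\subseteq T_yM$. It is
non-negative, since $W$ may be zero, and it is upper semicontinuous.
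(Subspaces of positive excess are the usual obstruction in operator
scaling \cite{Gurvits}.)

Say that $y$ is \emph{integrable} if every plane of zero curvature at a
lift of $y$ is tangent to a flat.

\subsection{Positivity of simplicial volume}

\begin{theorem}\label{th:main}
If every point of $M$ is integrable, then the following are equivalent:
(a) $\|M\|>0$; (b) $X$ has no Euclidean factor; (c) $\Ric<0$.
\end{theorem}

\begin{theorem}\label{th:six}
If $n\le6$, $\Ric<0$, and the integrable points have positive measure,
then $\|M\|>0$.
\end{theorem}

Each theorem is proved by producing a point of zero excess. This requires
a global argument, supplied by the next two results.

\begin{theorem}\label{th:split}
If every point of $M$ is integrable and has positive excess, then $X$ has
a Euclidean factor.
\end{theorem}

\begin{theorem}\label{th:null}
If $n\le6$ and $\Ric<0$, then almost every integrable point has zero
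excess.
\end{theorem}

A single point of zero excess then controls mapping degrees.

\begin{theorem}\label{th:degree}
If $e(y)=0$ for some $y\in M$, then there is a constant $C(M)$ such that
$$|\deg u|\le C(M)\Vol(\Sigma)$$
for every map $u:\Sigma\to M$ from a closed, oriented Riemannian
$n$-manifold with $\Scal\ge-1$.
\end{theorem}

Section~\ref{s:relations} compares the curvature conditions above.
Section~\ref{s:applications} derives Theorems~\ref{th:main}
and~\ref{th:six} from the other three theorems, which are proved in
Section~\ref{s:proofs}.

\section{Relations between conditions}
\label{s:relations}

\subsection{Subspaces of maximal excess}

\begin{proposition}\label{p:lattice}
Among the subspaces of $T_yM$ with excess $e(y)$, there is a smallest one,
$W_y$. It satisfies $W_y\subseteq Z(W_y)$, and $e(W\cap W_y)\ge e(W)$ for
every $W\subseteq T_yM$.
\end{proposition}

\begin{proof}
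We have $Z(W+W')=Z(W)\cap Z(W')$ and $Z(W\cap W')\supseteq Z(W)+Z(W')$, so
$$e(W\cap W')+e(W+W')\ge e(W)+e(W').$$
Thus intersecting with a maximizer does not lower the excess. This gives
both the existence of $W_y$ and the last claim. Since
$Z(Z(W))\supseteq W$, the space $Z(W_y)$ is also a maximizer, so it
contains $W_y$.
\end{proof}

In particular, if $e(y)>0$, then $\dim\ker R_w>n/2$ for some $w\ne0$.
So the hypothesis of Connell and Wang implies that of
Theorem~\ref{th:degree}.

\subsection{Integrable points}

\begin{proposition}\label{p:product}
Let $y\in X$ be integrable, and let $W\subseteq T_yX$ satisfy
$W\subseteq Z(W)$. Then $\exp_yW$ is a flat, and $P(W)=\exp_yZ(W)$ is a
complete, totally geodesic submanifold that has this flat as a factor.
For a single vector $w\neq0$, $P(w)$ is the union of the lines parallel to
$\exp_y\R w$.
\end{proposition}

\begin{proof}
The union of those lines is closed and convex, and it splits off the line
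as a factor \cite[II.2.14]{BH}. It lies in $\exp_yZ(w)$ by the flat strip
theorem, and it contains $\exp_yZ(w)$ by integrability. This proves the
last claim, and shows that $P(W)=\bigcap_{w\in W}P(w)$ is a convex
submanifold. For $w\in W$, it is a closed convex subset of the product
$P(w)$ that contains one of the lines of the splitting, so it is a union
of such lines. Hence each $w\in W$ extends to a parallel vector field on
$P(W)$.
\end{proof}

Integrability and $\Ric<0$ do not imply zero excess by any local argument.
For $n\ge3$, the complete metric
$$|dx|^2+(1+|x|^2)^2dt^2$$
on $\R^{n-1}\times\R$ has $K\le0$ and $\Ric<0$ (compare \cite{KLW}). Its
planes of zero curvature are those tangent to the flats $t=\text{const}$.
So every point is integrable and has excess $n-2$.

\subsection{Excess and determinants}

A linear map $A:\R^n\to T_yM$ can be written as $Ae_i=\lambda_if_i$ in
orthonormal bases, with $\lambda_1\ge\dots\ge\lambda_n\ge0$. Let
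$$\|A\|_1=\sum_i\lambda_i,\qquad
\cK(A)=\sum_{i,j}\lambda_i\lambda_j\,k(f_i,f_j).$$

\begin{proposition}\label{p:det}
If $e=0$ on a compact set $Q\subseteq M$, then there is $\kappa>0$ such
that $\cK(A)\ge3$ whenever $y\in Q$ and $|\det A|\ge\kappa$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence with $|\det A|\to\infty$ and $\cK(A)<3$.
Along a subsequence, the frames $(f_i)$ converge, and
$\lambda_i\lambda_{n+1-i}\to\infty$ for a fixed $i$. In the limit,
$k(f_a,f_b)=0$ for $a\le i$ and $b\le n+1-i$. Since $k$ is semidefinite in
each argument, the span of $f_1,\dots,f_i$ has positive excess.
\end{proof}

\section{Applications}
\label{s:applications}

\subsection{Simplicial volume}

We use Gaifullin's quantitative realization of cycles \cite{Gaifullin}.
It provides a closed, oriented, smooth $n$-manifold $\Sigma_0$ and a
constant $c_n$, both depending only on $n$, with the following property.
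For every $\epsilon>0$, there are an $m$-sheeted cover $\Sigma$ of
$\Sigma_0$ and a map $u:\Sigma\to M$ of non-zero degree such that
$$m/|\deg u|\le c_n\|M\|+\epsilon.$$
Fix a metric on $\Sigma_0$ with $\Scal\ge-1$ and lift it to $\Sigma$.
Theorem~\ref{th:degree} then gives
\begin{equation}\label{e:positive}
e(y)=0\text{ for some }y\implies\|M\|>0.
\end{equation}

Theorem~\ref{th:six} follows from \eqref{e:positive} and
Theorem~\ref{th:null}. In Theorem~\ref{th:main}, (b) implies (a) by
\eqref{e:positive} and Theorem~\ref{th:split}. If $X$ has a Euclidean
factor, then a finite cover of $M$ is diffeomorphic to a product with a
torus \cite{Eberlein}, so (a) implies (b). Clearly (c) implies (b).
Finally, if $\Ric(w,w)=0$ with $w\ne0$, then $R_w=0$ and $X=P(w)$, so (b)
implies (c).

\subsection{Degrees and entropy}

Suppose that $\Ric<0$ and that $M$ satisfies the hypothesis of
Theorem~\ref{th:main} or~\ref{th:six}. The standard properties of
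simplicial volume \cite{Gromov} show that $M$ has positive minimal volume
entropy, and that the maps to $M$ from any fixed closed, oriented
$n$-manifold have only finitely many degrees. In particular, every
self-map of $M$ has degree $0$ or $\pm1$. Likewise, isomorphic
finite-index subgroups of $\pi_1(M)$ have the same index.

\section{The proofs}
\label{s:proofs}

We begin with the two geometric theorems. The idea is that flats through
many points produce Jacobi fields, and that a flat of positive excess
cannot carry enough of them. We then prove Theorem~\ref{th:degree} by
adding a force to the harmonic map equation which acts only where the
Jacobian is large.

\subsection{Jacobi fields on flats}

Identify a flat with $\R^d$. A smooth vector field $J$ along it is a
\emph{Jacobi field} if $\nabla_w\nabla_wJ=R_wJ$ for every $w\in\R^d$.
Polarization and the Ricci identity give
\begin{equation}\label{e:gronwall}
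|\nabla^2J|\le C|J|.
\end{equation}
So $J$ is determined by its 1-jet at a point and grows at most
exponentially. The function $|J|$ is convex, and
\begin{equation}\label{e:convex}
\partial_w^2|J|^2=2|\nabla_wJ|^2+2\ip{R_wJ,J}.
\end{equation}
If $J$ is bounded on one line with direction $w$, then by convexity $|J|$
is constant on every such line. In that case $\nabla_wJ=0$ and $R_wJ=0$
everywhere. Finally, the projection of $J$ to a parallel subbundle
preserved by all $R_w$ is again a Jacobi field.

\begin{proposition}\label{p:plane}
A Jacobi field on a 2-flat that satisfies
$\ip{R_wJ,J}\ge c|w|^2|J|^2$ for all $w$, with $c>0$, is zero.
\end{proposition}

\begin{proof}
If not, then $\log|J|^2-c|x|^2/2$ attains a maximum at some point $x$. Take
a unit vector $w\perp x$. At $x$ we have $\partial_w|J|^2=0$ and
$\partial_w^2\log|J|^2\le c$. But \eqref{e:convex} gives
$\partial_w^2\log|J|^2\ge2c$.
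\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:split}]
Let $e_0$ be the maximum of the excess on $M$, and let $d$ be the least
dimension of a subspace with excess $e_0$. The orthonormal $d$-frames that
span such a subspace form a compact set, and each one spans some $W_y$. By
Propositions~\ref{p:lattice} and~\ref{p:product}, $\R^d$ acts on this set
by translation along flats. Choose a frame in a minimal closed invariant
subset. Let $F=\R^d$ be a corresponding flat in $X$, with origin $y$.

For $0\neq w\in\R^d$, the kernels of $R_w$ along $F$ form the bundle
$TP(w)|_F$. This bundle is parallel and is preserved by every $R_{w'}$,
because $P(w)$ is totally geodesic and contains $F$. The projections onto
these kernels therefore commute. We obtain a parallel orthogonal splitting
$$TX|_F=N_1\oplus\dots\oplus N_m,$$
preserved by every $R_w$, such that each $R_w$ is zero or definite on each
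$N_i$. The rank of $R_w$ is invariant and semicontinuous on the minimal
set, hence constant. So its non-zero eigenvalues have a positive lower
bound along $F$. By compactness, if $R_w|_{N_i}\neq0$ for all unit vectors
$w$ in a plane, then the bound on $N_i$ is uniform in $w$.

Choose $\psi\in T_yX$ with a non-zero component in every $N_i$, and let
$y_j=\exp_y(\psi/j)$. We pass to subsequences as needed. The spaces
$W_{y_j}$ converge to a space $W$ of positive excess, and $S=W\cap W_y$
has positive excess by Proposition~\ref{p:lattice}. Inside the flats
$\exp W_{y_j}$, choose flats $f_j:S\to X$ with $f_j(0)=y_j$ that converge
to $\exp_y|_S$.

Write $f_j=\exp_{p_j}\sigma_j$, where $p_j\in P(S)$ and $\sigma_j$ is
normal to $P(S)$. Since $P(S)$ is totally geodesic, the geodesic equation
in these coordinates gives, locally uniformly,
$$\nabla_w\nabla_w\sigma_j=R_w\sigma_j
  +o(1)\bigl(|\sigma_j|+|\nabla_w\sigma_j|\bigr).$$
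Suppose that we restrict $\sigma_j$ to a convergent sequence of subspaces
of $S$, and rescale so that the 1-jet at $0$ is bounded. Then
Gr\"onwall's inequality shows that a subsequence converges to a Jacobi
field. Note also that $j\sigma_j(0)$ converges to the component
$\psi^\perp$ of $\psi$ orthogonal to $Z(S)$.

Let $t_1\ge t_2\ge\cdots$ be the singular values of $\nabla\sigma_j(0)$.
We may assume that $jt_a\to\infty$ for $a\le r$ and that $jt_a$ is bounded
for $a>r$. We may also assume that the singular vectors converge, to an
orthonormal basis $(w_a)$ of $S$ and to orthonormal vectors
$\nu_1,\dots,\nu_r\perp Z(S)$. Let $S'$ be the span of the $w_a$ with
$a>r$.

For $a\le r$, the fields $\sigma_j/t_a$ yield a Jacobi field $J_a$ on the
span of $w_a,w_{a+1},\dots$. It vanishes on $S'$, and
$\nabla_{w_a}J_a(0)=\nu_a$. Thus $R_wJ_a=0$ everywhere for $w\in S'$.
Differentiating at $0$ gives $\nu_a\in Z(S')$. Consequently
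$$e(S')\ge e(S)>0.$$
The fields $j\sigma_j$ yield a Jacobi field $J$ on $S'$ with
$J(0)=\psi^\perp$.

Each $N_i$ either lies in $Z(S')$ or is orthogonal to it. In the second
case $J$ has a non-zero component in $N_i$ at $0$. By
Proposition~\ref{p:plane}, the subspace $\{w\in S':R_w|_{N_i}=0\}$ then
has codimension at most one in $S'$. This case occurs at most
$n-\dim Z(S')<\dim S'$ times. Hence some non-zero $w\in S'$ has $R_w=0$,
and $X=P(w)$ splits off a line.
\end{proof}

\begin{proposition}\label{p:sard}
For almost every $y\in X$, and every flat through $y$, the values at $y$
of the Jacobi fields on the flat span $T_yX$.
\end{proposition}

\begin{proof}
An orthonormal $d$-frame $\sigma$ defines a map $f_\sigma:\R^d\to X$ by
exponentiation. It is a flat exactly when $\nabla df_\sigma$ vanishes at
all rational points, which is a countable system of smooth equations in
$\sigma$. At a solution, a vector in the common kernel of their
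differentials varies $f_\sigma$ by a Jacobi field. Choose finitely many of
the equations whose differentials at $\sigma$ are a basis for the span of
all of them. Their regular zero set is a submanifold whose tangent space
at $\sigma$ is that common kernel. Only countably many submanifolds arise
in this way. Apply Sard's theorem to their projections to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:null}]
Suppose that $y$ is integrable, has positive excess, and satisfies
Proposition~\ref{p:sard}. Let $N$ be the normal bundle of $P(W_y)$ along
the flat $\exp_yW_y$. It is parallel, and $R_w$ vanishes on $N^\perp$, so
\begin{equation}\label{e:trace}
\operatorname{tr}(R_w|_N)=-\Ric(w,w)\ge c|w|^2.
\end{equation}
Its rank $q$ satisfies $1\le q<\dim W_y\le n-q$, so $q\le2$.
Proposition~\ref{p:plane} rules out $q=1$. Thus $q=2$. Restrict to a
3-flat with origin $y$, and choose a 2-dimensional space $\cJ$ of Jacobi
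fields in $N$ whose values span $N_y$.

We will use the following observation, valid for any 3-flat with such a
bundle $N$.

\smallskip\noindent
$(*)$ \emph{If Jacobi fields $J,J'$ in $N$ are independent at some point
$x$, then $J$ is unbounded on every plane.}
\smallskip

Otherwise $J$ is parallel, with $R_wJ=0$, on the parallel plane through
$x$. On that plane, the component of $J'$ orthogonal to $J$ contradicts
\eqref{e:trace} and Proposition~\ref{p:plane}.

\emph{Case 1: On every ray from $y$, some non-zero field in $\cJ$ is
bounded.} The rays on which $J$ is bounded are those on which $|J|$ is
non-increasing, and they form a closed convex cone. The intersection of
these cones over $\cJ$ contains no line, by \eqref{e:trace}, so it misses
a closed hemisphere $D$ of directions. For $w\in D$, the bounded field is
unique up to scale. This defines a map $D\to\mathbb{P}(\cJ)=S^1$ with
closed graph, which lifts to a continuous function $\theta:D\to\R$.

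Some pair of antipodal points of $\partial D$ has equal values of
$\theta$. On each of the two open arcs between them, the level sets of
$\theta$ are connected, by convexity of the cones. So $\theta$ is monotone
on each arc, and hence constant. One field is therefore bounded on the
plane spanned by $\partial D$, contrary to $(*)$.

\emph{Case 2: On some ray $\R_+w$, all non-zero fields in $\cJ$ are
unbounded.} By convexity and compactness, $|J(jw)|\ge cj|J(0)|$ for all
$J\in\cJ$ and large $j$. The Wronskian
$$\Omega(v)=\ip{\nabla_vJ,J'}-\ip{J,\nabla_vJ'}$$
satisfies $\partial_v\Omega(v)=0$. It is thus a Killing form on $\R^3$, so
$$|\Omega(x)|\le C(1+|x|)\,|J(0)|\,|J'(0)|.$$
Choose a basis $J,J'$ whose 1-jets at $jw$ are orthonormal. Then
$\Omega=O(1/j)$ at bounded distance from $jw$. Recenter at $jw$ and pass
to a limit modulo deck transformations. We get a new 3-flat and bundle
$N$, with linearly independent Jacobi fields $J,J'$ such that $\Omega=0$.

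By \eqref{e:gronwall}, $h=\log(|J|^2+|\nabla J|^2)$ is Lipschitz. If $x_j$
maximizes $h-|x|^2/j$, then
$$h(x_j+x)\le h(x_j)+\ip{\nabla h(x_j),x}+|x|^2/j.$$
Recenter at $x_j$, apply Gram--Schmidt to the 1-jets of $J,J'$ there, and
pass to a second limit. We still have $\Omega=0$, and now
$|J|^2\le e^{\ip{a,x}}$ for some $a$. So $J$ is bounded on a plane. By
$(*)$, $J'=\alpha J$ wherever $J\ne0$. Then $\Omega=0$ makes $\alpha$
locally constant, and \eqref{e:gronwall} makes $J'$ a constant multiple of
$J$, a contradiction.
\end{proof}

\subsection{The polar part of a differential}

Let $u:\Sigma\to M$ be smooth, with tension field $\tau=\Div du$ and
$\Jac=|\det du|$. Where $du$ is invertible, write $du=OB$, with $O$
orthogonal and $B$ positive symmetric. Then $O$ is smooth, and it is the
gradient of the convex function $\|\cdot\|_1$ at $du$. Subscripts refer to
an orthonormal eigenbasis of $B$ at the point in question, and repeated
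indices are summed.

\begin{proposition}\label{p:polar}
Where $du$ is invertible, for any smooth function $\rho$,
\begin{gather}
-2\ip{O,\nabla\Div O}\ge\Scal_\Sigma+\cK(du)+|\Div O|^2,\label{e:polar}\\
\ip{O,\nabla\Div(\rho O)}=\Delta\rho+\rho\ip{O,\nabla\Div O}.\label{e:rho}
\end{gather}
\end{proposition}

\begin{proof}
When the left side of \eqref{e:rho} is expanded, the terms of first order
in $\rho$ add up to $\partial_j\rho\,\nabla_i\ip{O_i,O_j}=0$. This proves
\eqref{e:rho}.

Next apply $\nabla_i\nabla_j$ to $\ip{O_i,O_j}=g_{ij}$, and commute the
derivatives in the term $\ip{\nabla_i\nabla_jO_i,O_j}$. The result is
$$-2\ip{O,\nabla\Div O}=\Scal_\Sigma+\cK(du)+|\Div O|^2
+\omega_{jil}\omega_{ijl},$$
where $\omega_{ijl}=\ip{\nabla_iO_j,O_l}$ is skew in $j,l$. We must show
that the last sum is non-negative. Its terms with a repeated index are
squares or zero. Three distinct indices, say $1,2,3$, contribute
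$-2(ab+bc+ca)$, where
$$(a,b,c)=(\omega_{123},\omega_{231},\omega_{312}).$$
Both $\ip{du_j,O_l}$ and $\nabla du$ are symmetric. Differentiating the
former and alternating over all three indices gives
$$\lambda_1(b+c)+\lambda_2(c+a)+\lambda_3(a+b)=0.$$
If $ab+bc+ca>0$, then $(a+b)(a+c)>0$, and likewise for the other pairs.
All three sums would have the same strict sign, which is impossible.
\end{proof}

\begin{remark}
Energies built from Schatten norms of $du$ are studied in \cite{BMS,DU}.
A double divergence of the kind used for \eqref{e:polar} appears in the
scalar constraint of massive gravity \cite{DMZ}.
\end{remark}

Let $r$ be a smooth, non-decreasing function that vanishes on
$[0,\kappa]$, with $\kappa>0$. If $\rho=r(\Jac)$, then $\rho O$ extends by
zero to a smooth function of $du$.

The operator $\tau+\Div(\rho O)$ is elliptic. To see this where $du$ is
invertible, identify the two tangent spaces by $O$. The symbol at a
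covector $p$ is
$$\zeta\mapsto|p|^2\zeta+\rho S\zeta+a\ip{B^{-1}p,\zeta}p,
\qquad a=\Jac\cdot r'(\Jac)\ge0.$$
Here $S\ge0$ is the Hessian of $\|\cdot\|_1$ restricted to the matrices
$\zeta\otimes p$. We have $Sp=0$, because $\|\cdot\|_1$ is linear on
positive matrices. The symbol is therefore block triangular, and its
eigenvalues are real and at least $|p|^2$. In particular, the interior
estimates of \cite{DN} apply.

\begin{proposition}\label{p:liouville}
A smooth map $u:\R^n\to\R^n$ with bounded differential that satisfies
$\Delta u+\Div(\rho O)=0$, with $\rho=r(\Jac)$, is affine.
\end{proposition}

The proof uses the concavity of $\log\det$, in the spirit of Evans
\cite{Evans}, and ends with the blow-up argument of Giusti and Miranda
\cite{GM}.

\begin{proof}
\emph{Step 1: A Caccioppoli inequality.} Let $\Lambda$ bound the singular
values of $du$, with $\Lambda^n\geq\kappa$. Where $\Jac\ge\kappa/2$, they
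are at least $\lambda_*=\kappa\Lambda^{1-n}/2$. For small $\delta>0$,
choose a smooth even function $\phi$ with $\phi(t)=t-\delta\log t$ for
$t\ge\lambda_*$ and $\phi''\ge\delta/\Lambda^2$ on $[-\Lambda,\Lambda]$.
The function $\Phi(A)=\sum\phi(\lambda_i)$ is smooth, and
$D^2\Phi\ge\delta/\Lambda^2$ when $\lambda_1\le\Lambda$. Let
$T=D\Phi(du)$ and $\ell=\log\Jac$. Where $\Jac>\kappa/2$, the Piola
identity $\Div\operatorname{cof}du=0$ gives
$$T=O-\delta OB^{-1},\qquad \Div T=\Div O+\delta OB^{-1}\nabla\ell.$$
Define the vector field
$$Y=\nabla\Phi(du)-T^{t}\Delta u-\rho\,O^{t}\Div O.$$
The equation for $u$ yields
\begin{multline*}
\Div Y=D^2\Phi(\partial_idu,\partial_idu)-\rho\ip{O,\nabla\Div O}\\
+\delta\ip{\nabla\rho+\rho\,O^t\Div O,\,B^{-1}\nabla\ell}.
\end{multline*}
We have $\nabla\rho=a\nabla\ell$ with $a\ge0$. By \eqref{e:polar} and
Young's inequality, the right side is at least
$(\delta/\Lambda^2-C\delta^2)|\nabla^2u|^2$, with $C$ independent of
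$\delta$. Fix $\delta$ so that, with $c>0$,
\begin{equation}\label{e:entropy}
\Div Y\ge c|\nabla^2u|^2.
\end{equation}

Write $Y=\mathcal{Y}(du)\nabla^2u$, where $\mathcal{Y}$ is smooth. For a
constant matrix $A$, the field $\mathcal{Y}(A)\nabla^2u$ has zero
divergence: the divergences of its first two terms cancel, and its third
term is the divergence of a skew matrix field. Subtract this field from
$Y$, and test \eqref{e:entropy} with the square of a cutoff. For $A$ of
operator norm at most $\Lambda$, we get
\begin{equation}\label{e:cacc}
\int_{B_{R/2}}|\nabla^2u|^2\le\frac{C}{R^2}\int_{B_R}|du-A|^2.
\end{equation}

\emph{Step 2: Small oscillation at large scales.} Let
$G=\|du\|_1+\rho$. Where $\Jac>0$, Proposition~\ref{p:polar} gives
\begin{equation}\label{e:G}
\Delta G\ge\ip{\partial_iO,\partial_idu}\ge\lambda_n|\nabla O|^2.
\end{equation}
Near any other point, $u$ is harmonic and $G$ is a convex function of
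$du$. So $G$ is a bounded subharmonic function, and its mean over $B_R$
tends to $\sup G$.

By \eqref{e:cacc}, along some sequence $R\to\infty$, the maps
$(u(Rx)-u(0))/R$ converge to a map $v$, weakly in $W^{2,2}_{\rm loc}$ and
strongly in $W^{1,2}_{\rm loc}$. The equation and \eqref{e:entropy} hold
weakly for $v$. Moreover $G$ is constant for $v$. By \eqref{e:G} and weak
lower semicontinuity, $\nabla O=0$ almost everywhere on
$\{\Jac>\kappa/2\}$. On this set, we then have
$$\Delta v=-aO\nabla\ell,\qquad
\nabla\Phi(dv)=-(a+\delta)\nabla\ell,$$
and hence
$$Y=\frac{\delta(I+aB^{-1})}{a+\delta}\,\nabla\Phi(dv).$$
Almost everywhere off this set, $\Delta v=0$ and $Y=\nabla\Phi(dv)$.

Thus $f=\operatorname{ess\,sup}\Phi(dv)-\Phi(dv)$ is a bounded,
non-negative supersolution of a uniformly elliptic scalar equation in
divergence form, and its essential infimum is zero. By the weak Harnack
inequality \cite[Thm.~8.18]{GT}, the mean of $f^2$ over $B_R$ tends to
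zero. Testing with $\chi^2/(f+\epsilon)$, for a cutoff $\chi$, bounds the
mean of $|\nabla f|^2/(f+\epsilon)^2$ by $C/R^2$. So the mean of $R|Y|$
tends to zero. By \eqref{e:entropy}, so does the mean of
$R^2|\nabla^2v|^2$.

Let $E(R)$ be the mean square deviation of $du$ from its average over
$B_R$. The Poincar\'e inequality for $v$, together with the strong
convergence above, shows that $\liminf_{R\to\infty}E(R)=0$.

\emph{Step 3: Decay.} We claim that there are $\theta,\epsilon\in(0,1)$
such that $E(R)\le\epsilon$ implies $E(\theta R)\le E(R)$. Otherwise, for
a given $\theta<1/4$, take a sequence of counterexamples with $E(R)\to0$.
Rescale each to the unit ball, subtract an affine map so that the map and
its differential have mean zero, and divide by $\sqrt{E(R)}$. By
\eqref{e:cacc}, a subsequence converges strongly in $W^{1,2}(B_{1/2})$.
The limit solves the linearization of the equation at a constant matrix.
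These elliptic systems form a compact family, so interior estimates give
$\limsup E(\theta R)/E(R)\le C\theta^2$, with $C$ independent of $\theta$.
This is a contradiction when $\theta$ is small.

Iterating the claim gives $E(R')\le\theta^{-n}E(R)$ whenever $R'\le R$ and
$E(R)\le\epsilon$. By Step 2, $E$ vanishes identically.
\end{proof}

\subsection{The degree bound}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
The set where $e=0$ is open. Choose a smooth function
$\varphi:M\to[0,1]$ supported in it and equal to 1 on a non-empty open set
$U$. Let $\kappa$ be given by Proposition~\ref{p:det} for the support of
$\varphi$. Let $\eta$ be smooth and non-decreasing, with $\eta=0$ on
$[0,\kappa]$ and $\eta=1$ on $[2\kappa,\infty)$. These choices depend only
on $M$.

We may assume that $\Sigma$ is connected. Let $u_0$ be a harmonic map in
the given homotopy class \cite{ES}, and choose $\beta\ge1$ with
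$\Ric_\Sigma\ge1-\beta$. We consider maps $u=\exp_{u_0}\zeta$, where
$\zeta$ is a section of $u_0^*TM$. Let $\xi$ be the final velocity of the
geodesic $t\mapsto\exp_{u_0}t\zeta$, $0\le t\le1$. For $s\ge0$, we will
solve
\begin{equation}\label{e:pde}
\tau+\Div(\rho O)=\beta\xi,\qquad \rho=s\,\varphi(u)\,\eta(\Jac).
\end{equation}
Since $K\le0$, Jacobi field comparison gives
\begin{equation}\label{e:xi}
\nabla\xi=H\,du+H'\,du_0,
\end{equation}
where $H\ge I$ is symmetric and $H'$ has operator norm at most 1.

The main estimate is that every smooth solution satisfies
\begin{equation}\label{e:bound}
\|du\|_1+\rho\le L:=\beta\max\|du_0\|_1,
\end{equation}
whatever the value of $s$. Let $x$ be a maximum point of the left side.
Choose an orthogonal polar factor $O$ of $du(x)$, and extend it to a field
$\bar O$ by radial parallel transport. We have
$\ip{\bar O,du}\le\|du\|_1$, with equality at $x$. So at $x$,
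$$0\ge\ip{O,\Delta du}+\Delta\rho.$$
The Bochner formula reads
\begin{multline*}
\ip{O,\Delta du}=\ip{O,\nabla\tau}+\sum_i\lambda_i\Ric_\Sigma(e_i,e_i)\\
+\sum_{i,j}\lambda_i\lambda_j^2\,k(f_i,f_j).
\end{multline*}
By \eqref{e:xi}, $\ip{O,\nabla\xi}\ge\|du\|_1-\|du_0\|_1$. Also
$$\Delta\rho-\ip{O,\nabla\Div(\rho O)}\ge\rho.$$
If $du(x)$ is singular, this holds because $\rho$ vanishes near $x$.
Otherwise it follows from Proposition~\ref{p:polar}, since
$\Scal_\Sigma+\cK(du)\ge2$ where $\rho>0$. Combining these inequalities
with \eqref{e:pde} gives \eqref{e:bound}.

The remaining estimates may depend on $\Sigma$, $u_0$, and an upper bound
for $s$. Pair \eqref{e:pde} with $\xi$ and use \eqref{e:xi} to get
$$\beta\int_\Sigma|\zeta|^2\le\int_\Sigma|du+\rho O|\,|du_0|.$$
As $|\zeta|$ is uniformly Lipschitz by \eqref{e:bound}, it is bounded.
So $\zeta$ is bounded in $C^1$.

Suppose that $\max|\nabla du|\to\infty$ along a sequence of solutions.
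Rescale both $\Sigma$ and $M$ by this factor, about a maximum point and
its image. In normal coordinates, the maps are bounded in $C^2$ on compact
sets, and hence in every $C^m$ by the interior estimates. A subsequence
converges to an entire solution as in Proposition~\ref{p:liouville} with
$|\nabla^2u(0)|=1$, which is impossible. Thus the solutions are bounded in
$C^2$.

Existence now follows from degree theory. Write \eqref{e:pde} as
$$\mathcal{L}_{s,\zeta}\,\zeta+b_s(\zeta,\nabla\zeta)=0,$$
where $\mathcal{L}_{s,\zeta}$ is the second-order part. Its coefficients
depend on $\zeta$ and $\nabla\zeta$, and its symbol is conjugate to the one
computed above. Fix a ball in $C^{1,\alpha}$ whose interior contains all
solutions with $0\le s\le L+1$, and fix $p>n/(1-\alpha)$. The eigenvalues
of the symbols are positive, and the coefficients are uniformly H\"older
on this ball. So for one large $\mu$, all of the operators
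$$\mu-\mathcal{L}_{s,\zeta}:W^{2,p}\to L^p$$
are invertible, with uniform bounds \cite{AHS}. The maps
$$\zeta\mapsto(\mu-\mathcal{L}_{s,\zeta})^{-1}
\bigl(\mu\zeta+b_s(\zeta,\nabla\zeta)\bigr)$$
form a compact homotopy on the ball. Their fixed points are smooth
solutions of \eqref{e:pde}, so none lies on the boundary.

When $s=0$, convexity of the distance gives
$\Delta|\zeta|^2\ge2\beta|\zeta|^2$, so $\zeta=0$ is the only solution.
The linearization there is $\Delta-\sum_iR_{du_0(e_i)}-\beta$, which is
negative definite. The Leray--Schauder degree is therefore $\pm1$, and
\eqref{e:pde} has a solution with $s=L+1$.

For this solution, \eqref{e:bound} forces $\eta(\Jac)<1$ on $u^{-1}(U)$,
so $\Jac<2\kappa$ there. Hence
$$|\deg u|\,\Vol(U)\le\int_{u^{-1}(U)}\Jac\le2\kappa\Vol(\Sigma),$$
and we can take $C(M)=2\kappa/\Vol(U)$.
\end{proof}

\end{document}
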